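\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\J}{\mathsf J}
\newcommand{\bB}{\mathbf B}
\newcommand{\bN}{\mathbf N}
\newcommand{\ba}{\boldsymbol\alpha}
\newcommand{\bb}{\boldsymbol\beta}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

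\title{Real-Time Conformal Invariance\\ in the Quantum Ising Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the $n$-spin correlations of the critical quantum Ising chain converge pointwise, at real times, to the correlation functions of the Ising conformal field theory. This extends the imaginary-time formulas of Li and Mahfouf in the plane and the half-plane. Time-like separations and arbitrary orderings of the operators are allowed. For a mesh size $\delta$, the conformal formula holds outside a window of width $\delta^{2/3}$ around the light cones, and this width is optimal. Inside the window, the squared correlations converge too, with the exponent $n/8$ replaced by $(n+o)/24$, where $o$ counts the light rays carrying an odd number of spins.
\end{abstract}

\section{Introduction}

At its critical point, the one-dimensional quantum Ising model has the Hamiltonian
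\begin{equation}\label{eq:H}
 \mathbf H=-\tfrac12\sum_x\big(\sigma_x\sigma_{x+1}+\sigma^{(1)}_x\big),
\end{equation}
where $\sigma_x=\sigma_x^{(3)}$ and $\sigma_x^{(1)}$ are Pauli matrices acting at the site $x$. Spins evolve according to $\sigma_x(t)=e^{it\mathbf H}\sigma_xe^{-it\mathbf H}$. When $t$ is imaginary, their correlations are those of a planar model on $\Z\times\R$. Li and Mahfouf~\cite{LM} proved that these have a conformally covariant scaling limit, as on the square lattice~\cite{CHI}. Similar theorems hold on isoradial graphs~\cite{CIM} and on doubly periodic graphs~\cite{Mah}.

In this paper we pass to real times, where there is no positive measure and no elliptic regularity. Fermions of every momentum now travel between time-like separated points, and their amplitude $t^{-1/2}$ exceeds the conformal amplitude $t^{-1}$. For this reason the convergence of energy correlations proved in~\cite{LM} does not survive at real times (Remark~\ref{rem:energy}). We show that the convergence of spin correlations does survive, and we determine what happens on the light cones.

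For two spins in the ground state, the real-time asymptotics go back to McCoy, Perk and Shrock~\cite{MPS1,MPS2}; see also~\cite{PA}. They used a Painlev\'e~V equation, and found a Painlev\'e~II crossover at distance $t^{1/3}$ from the light cone. Form factor summations, which are not rigorous, treat dynamical two-point functions~\cite{KKMST} and equal-time multi-point functions~\cite{KKMT} of critical chains. The convergence of smeared dynamical fermion correlations is proved in~\cite{OS}. We know of no earlier pointwise theorem for general multi-time spin correlations.

We start from the Clifford group description of spins (see~\cite{Pal}) and use the rapidity, in the spirit of Baxter~\cite{Bax}, as a coordinate on momenta. The squared correlation becomes the determinant of an operator that looks like a convolution on each of a few long intervals. Each interval contributes a power of $\delta$, and the endpoints determine the scaling function. This last step is modelled on localization theorems for Toeplitz determinants~\cite{Bas,BS}, and we prove the version that we need. The theorem of~\cite{LM} serves only to identify the limit.

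Sections~\ref{sec:model} and~\ref{sec:results} describe the model and the results. The determinant is derived in Section~\ref{sec:det} and analysed in Sections~\ref{sec:glue} and~\ref{sec:clusters}. The theorems are proved in Section~\ref{sec:proofs}.

\section{The quantum Ising model}\label{sec:model}

\subsection{Space-time correlations}

Let $\Omega_N$ be the ground state of~\eqref{eq:H} on $\Z/N\Z$, and let $\langle+|$ be the state in which all $\sigma_x$ equal $1$. For $X=(x_j,t_j)_{j\le n}\in(\Z\times\C)^n$, put $O=\sigma_{x_1}(t_1)\cdots\sigma_{x_n}(t_n)$ and
\[
 F_\C(X)=\lim_{N\to\infty}\langle\Omega_N|O|\Omega_N\rangle,\qquad
 F_\HH(X)=\lim_{N\to\infty}\frac{\langle+|O|\Omega_N\rangle}{\langle+|\Omega_N\rangle}.
\]
The limits exist and are entire in the times (Lemma~\ref{lem:det}). We speak of the \emph{plane} and the \emph{half-plane} case, and omit the subscript when a statement covers both. In the plane, $n$ is always even, since otherwise $F_\C=0$.

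If $t_j=i\tau_j$ with $0<\tau_1\le\dots\le\tau_n$, then $F_\HH$ is the spin correlation of the space-time representation in the upper half-plane with $+$ boundary conditions. Here we use that, by the crossing estimates of~\cite{DCLM}, this measure does not depend on the boundary conditions at infinity.

A \emph{configuration} is a list of distinct points $(x_j,t_j)\in\R\times\C$ with
\[
 \Im t_1\le\dots\le\Im t_n,
\]
and with $\Im t_1>0$ in the half-plane case. In the plane this includes all real times, in any order. It is a \emph{lattice configuration} if all $x_j$ are integers. For $j<l$ we write
\[
 x_{jl}=x_l-x_j,\qquad t_{jl}=t_l-t_j,\qquad \zeta^\pm_{jl}=-i(t_{jl}\pm x_{jl}).
\]
Thus $\Re\zeta^\pm_{jl}\ge0$, and $\zeta_{jl}^\pm$ vanishes exactly when the two points lie on a common light ray of the corresponding direction.

Fix $\eta>0$. A configuration is \emph{$L$-separated} if $\eta L\le|x_{jl}|+|t_{jl}|\le L$ for $j<l$ and, in the half-plane case, $\eta L\le\Im t_j\le|t_j|\le L$. Constants may depend on $n$ and $\eta$.

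\subsection{Continuous correlation functions}

Set $q_{jl}^\gamma=(\zeta_{jl}^+)^\gamma(\zeta_{jl}^-)^\gamma$, with principal branches. Define $\tilde q_{jl}^{\,\gamma}$ in the same way with $t_l+t_j$ in place of $t_{jl}$. With $A=2^{1/12}e^{3\zeta'(-1)}$ and sums over $\eps\in\{\pm1\}^n$, let
\begin{align}
 W_\C(X)^2&=\Big(\frac{A^2}2\Big)^{n/2}\sum_{\eps_1+\dots+\eps_n=0}\ \prod_{j<l}q_{jl}^{\eps_j\eps_l/4},\label{eq:WC}\\
 W_\HH(X)^2&=\Big(\frac{A^2}2\Big)^{n/2}\prod_j(-2it_j)^{-1/4}\sum_\eps\ \prod_{j<l}q_{jl}^{\eps_j\eps_l/4}\,\tilde q_{jl}^{\,-\eps_j\eps_l/4}.\label{eq:WH}
\end{align}
Both are homogeneous of degree $-n/4$. At imaginary times $W$ denotes the positive root. We use the following result.

\begin{thm}[{\cite[Section 3]{LM}}]\label{thm:LM}
If $X_\delta$ are half-plane lattice configurations with imaginary times and $\delta X_\delta$ tends to a configuration $X$, then $\delta^{-n/8}F_\HH(X_\delta)\to W_\HH(X)$.
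\end{thm}

The lattice spacing in~\cite{LM} is $2\delta$, which accounts for the value of $A$. Formula~\eqref{eq:WH} is that of~\cite{CHI}, with the short-distance normalization adopted in~\cite{LM}.

\section{Results}\label{sec:results}

For an $L$-separated configuration, set
\[
 \rho^\pm_{jl}=|\zeta_{jl}^\pm|+L^{1/3},\qquad
 w(X)=L^{-n/8}\prod_\pm\ \max_\pi\prod_{\{j,l\}\in\pi}\big(L/\rho^\pm_{jl}\big)^{1/8},
\]
where $\pi$ runs over all families of disjoint pairs. At macroscopic distance from the light cones, $w\asymp L^{-n/8}$.

\begin{thm}\label{thm:main}
The following statements hold in the plane and in the half-plane.
\begin{enumerate}
\item[(i)] Let $X$ be a configuration with all $\zeta^\pm_{jl}\neq0$, and let $X_\delta$ be lattice configurations with $\delta X_\delta\to X$. Then
\[
 \delta^{-n/8}F(X_\delta)\underset{\delta\to0}{\longrightarrow}W(X),
\]
locally uniformly in $X$. Here $W$ is the root of~\eqref{eq:WC} or~\eqref{eq:WH} obtained by analytic continuation from imaginary times.
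\item[(ii)] Uniformly over $L$-separated lattice configurations,
\[
 F(X)^2=W(X)^2+o\big(w(X)^2\big)\quad\text{as } L\to\infty\text{ and } L^{-1/3}\min|\zeta^\pm_{jl}|\to\infty .
\]
\item[(iii)] Every $L$-separated lattice configuration with $L\ge1$ satisfies $|F(X)|\le Cw(X)$.
\end{enumerate}
\end{thm}

At imaginary times, (i) reduces to Theorem~\ref{thm:LM} and its full-plane version. At real times it gives the Wightman functions of the spin field.

We next consider the configurations left out by (ii). Let $X$ be any configuration. Its \emph{rays} are the classes of indices with equal $t_j-x_j$, together with the classes with equal $t_j+x_j$. Each index thus belongs to two rays. Let $o$ be the number of rays of odd cardinality, and set
\[
 \Delta=\frac{n+o}{24}.
\]
Consider lattice configurations $X_\delta$ with \emph{offsets} $\xi=(\xi_j^\pm)$, meaning that
\begin{equation}\label{eq:offsets}
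 t_j^\delta\pm x_j^\delta=\delta^{-1}(t_j\pm x_j)+\delta^{-1/3}\big(\xi_j^\pm+o(1)\big).
\end{equation}
If the offsets are distinct along each ray, then $\delta^{-2\Delta}W(X_\delta)^2$ has a limit $\Lambda_0(X,\xi)$. It comes from those terms of~\eqref{eq:WC} or~\eqref{eq:WH} for which $|\sum_{j\in Q}\eps_j|\le1$ on every ray $Q$.

\begin{thm}\label{thm:cone}
For every configuration $X$ and all offsets, the limit
\[
 \Lambda(X,\xi)=\lim_{\delta\to0}\delta^{-2\Delta}F(X_\delta)^2
\]
exists, is finite, and is continuous in $\xi$. If the offsets are distinct along each ray, then $\lambda^{(2n-o)/8}\Lambda(X,\lambda\xi)\to\Lambda_0(X,\xi)$ as $\lambda\to+\infty$.
\end{thm}

Without light-like pairs, $o=2n$ and $\Delta=n/8$. An even number of spins on one light ray gives $\Delta=n/12$, and four spins at the corners of a light-like rectangle give $\Delta=1/6$.

The exponent $\Delta$ is sharp whenever the explicit sum $\Lambda_0(X,\cdot)$ is not identically zero. This is the case if any two points are joined by a chain of light-like pairs. Indeed, the sum is not empty (see Section~\ref{sec:colour}), and its terms, once $\eps$ and $-\eps$ are grouped, have distinct monodromies in $\xi$.

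When no three points share a ray, the limit is expressed through the two-point function $F_2(x,t)=F_\C((0,0),(x,t))$.

\begin{thm}\label{thm:pairs}
Assume that every ray has at most two elements, and that these have distinct offsets. Then
\[
 \Lambda(X,\xi)=\Lambda_0(X,\xi)\prod_{\text{rays }\{j<l\}}\Theta_{jl},\qquad
 \Theta_{jl}=\lim_{\delta\to0}\frac{F_2(x^\delta_{jl},t^\delta_{jl})^2}{A^2(q_{jl}^\delta)^{-1/4}}\in\C\setminus\{0\}.
\]
For $n=2$, the constant $L^{1/3}$ in Theorem~\ref{thm:main}(ii) is optimal: no condition of the form $\min|\zeta^\pm_{jl}|\ge CL^{1/3}$ suffices.
\end{thm}

Coinciding offsets are covered by continuity. The factors $\Theta_{jl}$ describe the two-point crossover studied in~\cite{MPS2}.

\begin{rem}\label{rem:energy}
By Wick's theorem, the connected ground-state autocorrelation of $\sigma_0\sigma_1$ is $g_0^2-g_1^2$, where $g_m=\frac1\pi\int_0^\pi(\sin k)^me^{-2it\sin k}dk$. For real $t\to\infty$, the difference $g_0-g_1$ has order $t^{-1}$ and the sum has order $t^{-1/2}$. The decay is therefore $t^{-3/2}$ instead of the conformal $t^{-2}$. So Theorem~\ref{thm:main}(i) has no analogue for the energy density.
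\end{rem}

\begin{rem}
We treat only the infinite chain, and do not obtain a real-time version of the results of~\cite{LM} in bounded domains. Near the light cones our statements concern $F^2$ and leave the sign of $F$ aside.
\end{rem}

\section{A determinant on the rapidity line}\label{sec:det}

We translate so that $x_1=0$, and set $(x_0,t_0)=(0,0)$. If $n$ is odd, we put the extra spin $\sigma_0$ in front of $O$, with index $0$. This does not change $F_\HH$. The number of spins is then always even. Products written as starting at $1$ start at $0$ when $n$ is odd.

\subsection{Fermions}

Identify $f\in\ell^2(\Z)$ with the function $\sum f_mz^m$ on the unit circle. Let $S$ multiply $f_m$ by $\sgn(m+\frac12)$, and put
\[
 M_j=z^{2x_j}e^{t_j(z^{-1}-z)},\qquad S_j=M_jSM_j^{-1},\qquad U=S_1\cdots S_n .
\]
Let $P$ be the restriction to the upper semicircle and $(Rf)(z)=\mathbf 1_{\Im z>0}\frac{z-i}{z+i}f(-z)$. Set $\cC=P$ in the plane and $\cC=P+R$ in the half-plane.

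\begin{lem}\label{lem:det}
The limit $F$ exists, and $F(X)^2=(-1)^{\sum x_j}\det(1+\cC(U-1))$.
\end{lem}

\begin{proof}
The vector $\Omega_N$ lies in the sector $\prod\sigma_x^{(1)}=1$. On this sector, the Jordan--Wigner transformation~\cite{LSM} gives antiperiodic Majorana operators with $\sigma_x^{(1)}=i\gamma_{2x-1}\gamma_{2x}$ and $\sigma_x\sigma_{x+1}=i\gamma_{2x}\gamma_{2x+1}$. Write $\gamma(f)=\sum f_m\gamma_m$. The dynamics multiplies $f$ by $e^{t(z^{-1}-z)}$, and $\gamma(f)\Omega_N=0$ if $f=Pf$.

The bra $\langle\Omega_N|$ is annihilated by $\gamma(f)$ for $f\in\ker P$. The even part of $\langle+|$ is annihilated by all $\gamma_{2x+1}-i\gamma_{2x}$, that is, by $\gamma(f)$ whenever $f/(z-i)$ is an even function. In each case, $\cC$ is the projection onto the range of $P$ along the annihilator of the bra. Both functionals therefore obey Wick's theorem, with
\[
 \langle\gamma(f)\gamma(g)\rangle=2f^T(1-\cC)g,\qquad \cC+\cC^T=1.
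\]

Write $O$ as a product of the operators $\sigma_x(t)\sigma_0=e^{it\mathbf H}\sigma_x\sigma_0e^{-it\sigma_0\mathbf H\sigma_0}$ and their inverses. Both exponents are quadratic in the $\gamma_m$. For real times it follows that $O=i^{\sum x_j}\gamma(f_1)\cdots\gamma(f_{2m})$ with real unit vectors $f_a$. Conjugation by $O$ acts on fermions by $U_N=\prod(1-2f_af_a^T)$.

Let $\mathbf f$ be the matrix with columns $f_a$, and let $\Gamma$ be the strictly upper triangular part of $\mathbf f^T\mathbf f$. Then $U_N=1-2\mathbf f(1+2\Gamma)^{-1}\mathbf f^T$, so
\[
 \det(1+\cC(U_N-1))=\det(1+2\Gamma-2\mathbf f^T\cC\mathbf f).
\]
The last matrix is the antisymmetric matrix of Wick contractions. This proves the identity on the ring, for real and hence for complex times.

The one-particle generators of $\mathbf H$ and $\sigma_0\mathbf H\sigma_0$ differ on one bond. By Duhamel's formula, the entries of $U_N-1$ are $O(e^{-|m|-|m'|})$, locally uniformly in the times, and they converge to those of $U-1$. The operators $\cC$ on the rings are uniformly bounded, and their entries are Riemann sums. So the determinants converge locally uniformly. The correlations themselves form a normal family and are nonnegative at ordered imaginary times, so they converge too.
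\end{proof}

\subsection{Rapidities}

Put $z=\frac{1+iy}{1-iy}$ and $\tilde f(y)=\pi^{-1/2}f(z)/(1-iy)$. We map $\ell^2(\Z)$ unitarily onto $L^2(\R)^2$ by
\[
 f_+(\theta)=e^{\theta/2}\tilde f(e^\theta),\qquad f_-(\theta)=ie^{\theta/2}\tilde f(-e^\theta).
\]
We identify a function $k(\omega)$ with the Fourier multiplier $k(-i\partial_\theta)$, and write $\check k$ for its convolution kernel. Set
\[
 a=\tanh\pi\omega,\qquad s=\frac1{\cosh\pi\omega},\qquad r=\sqrt s,\qquad b=a+is .
\]
The multiplier $b$ is unitary, $b^{-1}=a-is$, and $b(\omega)\to\pm1$ exponentially fast as $\omega\to\pm\infty$.

In the variable $y$, the operator $S$ has the kernel $\frac1{\pi i}(y'-y)^{-1}$. The Fourier transforms of $1/\sinh\frac\theta2$ and $1/\cosh\frac\theta2$ are $-2\pi ia$ and $2\pi s$. Hence, with $\J f(\theta)=f(-\theta)$,
\[
 S=\begin{pmatrix}a&s\\ s&-a\end{pmatrix},\quad
 P=\begin{pmatrix}1&0\\0&0\end{pmatrix},\quad
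 R=\begin{pmatrix}0&i\tanh\frac\theta2\,\J\\0&0\end{pmatrix},\quad
 M_j=\begin{pmatrix}E_j&0\\0&E_j^{-1}\end{pmatrix}.
\]
Here $E_j=\exp(ix_jp-it_j\cE)$, with $p(\theta)=4\arctan e^\theta$ and $\cE(\theta)=2/\cosh\theta$. For a configuration and $j<l$, the function
\[
 e_{jl}=E_j/E_l=\exp i(t_{jl}\cE-x_{jl}p)
\]
is bounded by $1$.

\subsection{Reduction of the determinant}

Choose signs $\eps_j$ with $\sum\eps_j=0$. Then $S_j=B_j+\alpha_j\beta_j$, where
\[
 B_j=M_j\diag(b^{\eps_j},-b^{\eps_j})M_j^{-1},\quad
 \alpha_j=M_j\binom{r}{i\eps_jr},\quad
 \beta_j=(-i\eps_jr,\ r)M_j^{-1}.
\]
For $j<l$, introduce the contractions
\[
 \Pi_{jl}=e_{j,j+1}b^{\eps_{j+1}}e_{j+1,j+2}\cdots b^{\eps_{l-1}}e_{l-1,l},\qquad
 \Pi_{lj}=e_{l-1,l}b^{-\eps_{l-1}}\cdots b^{-\eps_{j+1}}e_{j,j+1}.
\]
Define a matrix $T$ of operators on $L^2(\R)$ by
\begin{equation}\label{eq:T}
 T_{jj}=ab^{-\eps_j},\quad T_{jl}=i\eps_l(-1)^{l-j}\,r\Pi_{jl}r,\quad T_{lj}=-i\eps_l\,b^{-\eps_l}r\Pi_{lj}rb^{-\eps_j}\qquad(j<l).
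\end{equation}
Set $Y=0$ in the plane. In the half-plane, set for all $j,l$
\[
 Y_{jl}=\beta_jB_j^{-1}\cdots B_1^{-1}RB_1\cdots B_{l-1}\alpha_l .
\]
A superscript $\circ$ means that every point has been replaced by $(x_n,t_n)$. In particular, $T^\circ$ is a Fourier multiplier.

\begin{prop}\label{prop:T}
We have $F(X)^2=\det\big((T+Y)(T^\circ+Y^\circ)^{-1}\big)$.
\end{prop}

\begin{proof}
Let $\bB=B_1\cdots B_n$. Let $\ba$ be the row with entries $B_1\cdots B_{j-1}\alpha_j$, and $\bb$ the column with entries $\beta_jB_{j+1}\cdots B_n$. Let $\bN$ be strictly upper triangular with entries $\beta_jB_{j+1}\cdots B_{l-1}\alpha_l$. Expanding the product gives $U=\bB+\ba(1-\bN)^{-1}\bb$. Consider
\[
 \begin{pmatrix}1+\cC(\bB-1)&\cC\ba\\-\bb&1-\bN\end{pmatrix}.
\]
Since $\bB$ commutes with $P$, the upper left block is triangular, with diagonal $(\bB_{++},1)$. Its inverse times $\cC$ equals $\bB^{-1}\cC$. The two Schur complements are therefore
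\begin{equation}\label{eq:schur}
 1+\cC(U-1)\qquad\text{and}\qquad 1-\bN+\bb\bB^{-1}\cC\ba=T+Y,
\end{equation}
where the last equality is read off entry by entry.

We have $U^\circ=\bB^\circ=1$, and $(E_j^{\pm1}-E_n^{\pm1})r$ has a Schwartz kernel. So each block differs from its $\circ$ version by a trace class operator. The relative determinant $\det(K(K^\circ)^{-1})$ is multiplicative in $K$, and equals $1$ on unipotent triangular matrices. Hence
\[
 \det(1+\cC(U-1))=\det\bB_{++}\cdot\det\big((T+Y)(T^\circ+Y^\circ)^{-1}\big).
\]

It remains to compute $\det\bB_{++}=\prod_j\det(E_jbE_j^{-1}b^{-1})^{\eps_j}$. Write $E_j=e^{i\varphi}$ and differentiate along $e^{i\lambda\varphi}$. This gives $\det(E_jbE_j^{-1}b^{-1})=\exp(i\tr(\varphi-b\varphi b^{-1}))$. In Fourier space, $\varphi-b\varphi b^{-1}$ has a Schwartz kernel, with diagonal
\[
 \frac i{2\pi}\big(\varphi(+\infty)-\varphi(-\infty)\big)\frac{b'}b=ix_j\frac{b'}b .
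\]
Since $\int b'/b=-i\pi$, the trace is $\pi x_j$. Thus $\det\bB_{++}=(-1)^{\sum x_j}$, which cancels the sign in Lemma~\ref{lem:det}.
\end{proof}

We record two consequences of~\eqref{eq:schur}. First, since $\ba^\circ(1-\bN^\circ)^{-1}\bb^\circ=0$,
\begin{equation}\label{eq:inverse}
 (T^\circ+Y^\circ)^{-1}=2(1-\bN^\circ)^{-1}-(1-\bN^\circ)^{-1}(T^\circ+Y^\circ)(1-\bN^\circ)^{-1}.
\end{equation}
Second, for a set $Q$ of indices, let $T^Q(\omega)$ be the matrix~\eqref{eq:T} built from these indices alone, with all $e_{jl}=1$. Put $\eps(Q)=\sum_{j\in Q}\eps_j$. The same Schur complements, at fixed $\omega$, give
\begin{equation}\label{eq:symbol}
 \det T^Q=b^{-\eps(Q)}\quad(|Q|\text{ even}),\qquad \det T^Q=ab^{-\eps(Q)}\quad(|Q|\text{ odd}).
\end{equation}

\section{Gluing determinants}\label{sec:glue}

Let $\cA$ be the algebra of scalar or matrix functions that are holomorphic and $O((1+|\omega|)^{-2})$ in some strip around $\R$. For $k\in\cA$, the kernel $\check k$ is continuous, has bounded variation and decays exponentially. Moreover $b^{\pm1}k\in\cA$.

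All objects below depend on a sequence index, which we suppress. We are given \emph{junctions} $\theta_1<\dots<\theta_\mu$, with $\mu$ fixed and all gaps tending to infinity. They cut $\R$ into intervals $I_0,\dots,I_\mu$, with indicators $\chi_i$. Let $d(\theta)$ be the distance to the set of junctions.

\begin{defn}
A sequence of matrix kernels $K$, continuous on each $I_i\times I_{i'}$, is \emph{regular} with \emph{symbols} $k_0,\dots,k_\mu\in\cA$ if
\[
 \Big|K(\theta,\theta')-\sum_i\chi_i(\theta)\check k_i(\theta-\theta')\chi_i(\theta')\Big|\le Ce^{-cd(\theta)-cd(\theta')}
\]
for some $C,c>0$, and if each $K(\theta_i+\theta,\theta_{i'}+\theta')$ has a limit $K^{ii'}(\theta,\theta')$ for $\theta,\theta'\ne0$. The symbols and the limits form the \emph{data} of $K$.
\end{defn}

Regular sequences form an algebra, in which symbols multiply and the data of a product are determined by those of the factors. This follows from dominated convergence and two inequalities: $|d(\theta)-d(u)|\le|\theta-u|$ always, and $|\theta-u|\ge d(\theta)$ if $\theta\in I_i$ and $u\notin I_i$. For fixed small $c$, the estimate is submultiplicative up to a constant, if $\check k_i$ is measured in $L^1\cap L^\infty$ with weight $e^{c|\theta|}$. Consequently $e^K-1$ is regular whenever $K$ is.

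Determinants below are defined by the Fredholm series. They are multiplicative, and agree with operator determinants on trace class operators with continuous kernels. Put
\[
 v_\pm(\omega)=1-(1\pm i\omega)^{-2}.
\]
These functions have a simple zero at $0$ and no other real zero. Truncated to an interval, $v_\pm$ is a Volterra operator. Its inverse is the identity plus the \emph{bounded} kernel
\begin{equation}\label{eq:volterra}
 \tfrac12\big(1-e^{-2|\theta-\theta'|}\big)\mathbf 1_{\pm(\theta-\theta')>0}.
\end{equation}

\begin{lem}\label{lem:glue}
Let $K$ be regular with $k_0=k_\mu=0$. Assume that for $0<i<\mu$,
\[
 \det(1+k_i)=e^{h_i}v_+^{m_i'}v_-^{m_i''},\qquad h_i\in\cA,\qquad m_i'+m_i''=\dim\ker(1+k_i(0)).
\]
Then $\exp(-\sum_i|I_i|\check h_i(0))\det(1+K)$ converges, and the limit depends only on the data. The limit is not zero if all $m_i',m_i''$ vanish, $K^{ii'}=0$ for $i\neq i'$, and each $1+K^{ii}$ is injective on $L^2$.
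\end{lem}

\begin{proof}
Choose a basis whose first vectors span $\ker(1+k_i(0))$. In this basis let $\mathbf v_i$ be diagonal, with $m_i'$ entries $v_+$, then $m_i''$ entries $v_-$, then ones. The function $g_i=(1+k_i)\mathbf v_i^{-1}$ belongs to $1+\cA$ and has determinant $e^{h_i}$. It is therefore a null-homotopic loop of invertible matrices.

Subdivide a homotopy, and approximate the intermediate loops uniformly by elements of $1+\cA$. This writes $g_i$ as a product of elements of $1+\cA$ close to $1$. Hence $g_i=\prod_\nu e^{X_{i\nu}}$ with $X_{i\nu}\in\cA$ and $\sum_\nu\tr X_{i\nu}=h_i$. Set
\[
 G=\prod_i\prod_\nu\exp(\chi_iX_{i\nu}\chi_i),\qquad V=1+\sum_i\chi_i(\mathbf v_i-1)\chi_i .
\]
Then $\det G=\exp(\sum|I_i|\check h_i(0))$ and $\det V=1$. The sequence $Z=G^{-1}(1+K)-V$ is regular with zero symbols, and the normalized determinant equals $\det(1+V^{-1}Z)$.

By~\eqref{eq:volterra}, the kernel of $V^{-1}Z$ is bounded by $Ce^{-cd(\theta')}$. It converges pointwise near each pair of junctions, to a limit fixed by the data. Hadamard's inequality bounds the $m$-th term of the Fredholm series by $C^mm^{m/2}/m!$, and dominated convergence proves the first claim.

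Under the last hypotheses, $V=1$ and the limit is a product over the junctions. Each factor is the Fredholm determinant of an invertible operator times $1+K^{ii}$. It is not zero, by the Fredholm alternative.
\end{proof}

The main example is
\begin{equation}\label{eq:eighth}
 ab^{\mp1}=e^{h(\pm\omega)}v_\mp,\qquad h\in\cA,\qquad \check h(0)=-\tfrac18 .
\end{equation}
Indeed, $a/b$ and $v_-$ have positive real parts on $\R\setminus\{0\}$, and their ratio equals $\pi/2$ at $0$. So the ratio has a logarithm $h\in\cA$, whose imaginary part is odd. Closing the contour upwards gives $\int\log|v_-|=0$. Finally $\frac1{2\pi}\int\log|\tanh\pi\omega|\,d\omega=-\frac18$.

\section{Oscillations and clusters}\label{sec:clusters}

\subsection{One oscillating factor}

\begin{lem}\label{lem:osc}
Let $e=\exp i(t\cE-xp)$, with $x\in\R$ and $\Im t\ge0$. Let $\psi=\Re t\,\cE-xp$ and $\kappa=\sgn\psi'\in\{\pm1\}$. Let $f$ have total variation at most $1$, and $|f(\theta)|\le e^{-c|\theta-\theta'|}$. Then for $k\in\cA$,
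\[
 \|b^{\pm1}(ef)-\kappa ef\|_2+\|k(ef)\|_\infty\le C\nu^{-c'},\qquad
 \nu=\frac{|t-x|e^{-\theta'}+|t+x|e^{\theta'}}{\cosh^2\theta'},
\]
where $C,c'>0$ depend only on $c$ and $k$.
\end{lem}

\begin{proof}
We may assume that $\nu$ is large. Restricting $f$ to the window $|\theta-\theta'|\le\frac1{12}\log\nu$ costs $C\nu^{-c'}$ in $L^2$. If $\Im t\,\cE(\theta')\ge\nu/2$, then $|e|\le\exp(-\nu^{3/4}/2)$ on the window, and we are done.

Otherwise we use
\begin{equation}\label{eq:phase}
 \psi'(\theta)=\frac{(\Re t-x)e^{-\theta}-(\Re t+x)e^\theta}{\cosh^2\theta}.
\end{equation}
The moduli of the two terms add up to at least $\nu^{3/4}/2$ on the window. If $\psi'$ has a zero $\theta_*$, then $|\psi'|$ is this sum times $|\tanh(\theta-\theta_*)|$; otherwise it is the sum itself. Remove the set $|\theta-\theta_*|<\nu^{-1/4}$, again at a cost $C\nu^{-c'}$. There remain boundedly many intervals on which $\psi'$ is monotone and $\kappa\psi'\ge\lambda:=c_0\nu^{1/2}$.

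Let $f_1$ be the restriction of $f$ to one of them. The amplitude $|e|f_1$ has bounded variation. One integration by parts (van der Corput's lemma) gives
\[
 |\widehat{ef_1}(\omega)|\le \frac C{\lambda-\kappa\omega}\qquad\text{for }\kappa\omega\le\lambda/2.
\]
This part of the spectrum has $L^2$ norm $O(\lambda^{-1/2})$. On the rest, $b^{\pm1}-\kappa$ is exponentially small and $k$ has $L^2$ norm $O(\lambda^{-3/2})$.
\end{proof}

\subsection{Clusters}\label{sec:colour}

Take a sequence of $L$-separated lattice configurations with $L\to\infty$. If the index $0$ is present, put $\rho^\pm_{0j}=L$. After extraction, any two of the scales $1,L^{1/3},L,\rho^\pm_{jl}$ are either comparable or have a ratio tending to $0$ or $\infty$. Choose one representative $\rho$ in each class, and take the points $\pm\log\rho$ as junctions. Further symmetric junctions may be added, provided all gaps diverge.

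On $I_i\subset(-\infty,0)$, we put $j$ and $l$ in the same \emph{cluster} if $\rho_{jl}^-e^{\theta_{i+1}}$ stays bounded. By the triangle inequality this is an equivalence relation. On $(0,\infty)$ we proceed symmetrically with $\rho^+$. On each half-line the clusters are nested. They are singletons for $|\theta|<\frac13\log L$, and there is only one for $|\theta|>\log L$. The reflection $\J$ changes $x_{jl}$ into $-x_{jl}$ in $e_{jl}$, so we describe only the negative half-line.

Match the indices greedily, starting with the smallest clusters. This gives, for each half-line, a perfect matching that leaves at most one index of each cluster without a partner in that cluster. The union of two perfect matchings is bipartite. We can therefore choose the signs $\eps_j$ so that
\begin{equation}\label{eq:balance}
 |\eps(Q)|\le1\quad\text{for every cluster }Q\text{ on either half-line.}
\end{equation}

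Let $m_i$ be the number of odd clusters on $I_i$, not counting $\{0\}$. A family of disjoint pairs in $\{1,\dots,n\}$ has at most $(n-m_i)/2$ pairs inside clusters of a bounded interval $I_i$. The greedy matching achieves this on all such intervals of a half-line at once. Integrating in $\theta$ yields
\begin{equation}\label{eq:weight}
 \mathcal N:=\exp\Big(\frac18\sum_{0<i<\mu}m_i|I_i|\Big)\asymp w(X)^{-2}.
\end{equation}

Suppose that $\theta_i<0$ and that $\rho^-_{jl}e^{\theta_i}$ is bounded. After a further extraction, $e_{jl}(\theta_i+\theta)$ converges locally uniformly to the \emph{germ}
\begin{equation}\label{eq:germ}
 \exp\big(-4\hat\zeta e^\theta-\tfrac{8i}3\hat te^{3\theta}\big),\qquad
 \hat\zeta=\lim\zeta_{jl}^-e^{\theta_i},\quad \hat t=\lim t_{jl}e^{3\theta_i}.
\end{equation}
Note that $\hat t=0$ except at the junction $-\frac13\log L$. We also assume that the signs of $\Re(t_{jl}\pm x_{jl})$ are constant along the sequence.

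\begin{lem}\label{lem:words}
Let $j<l$ and $k,k'\in\cA$. The sequences $k\Pi_{jl}k'$ and $k\Pi_{lj}k'$ are regular. Their symbols on $I_i$ vanish if $j$ and $l$ lie in different clusters. If they lie in one cluster $Q$, the symbols are obtained by replacing every $e$ by $1$, and every $b^{\pm\eps_m}$ with $m\notin Q$ by $\pm\kappa_m$. Here $\kappa_m$ is a sign depending only on $m$ and $Q$.

The limits between different junctions vanish. The limit at a junction follows the same rule, for the clusters of the adjacent interval farther from $0$, except that the factors $e$ between consecutive elements of $Q$ combine into their germ.
\end{lem}

\begin{proof}
The functions $b^{\pm1}$ are holomorphic and bounded for $|\Im\omega|\le\frac14$. Conjugating by $e^{\pm c\theta}$ shows that both kernels are $O(e^{-c|\theta-\theta'|})$. So it suffices to prove that, for $\theta'\in I_i$, the kernel differs from the announced convolution kernel by $O(e^{-cd})$ uniformly in $\theta$, where $d=d(\theta')$.

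Apply the factors of $\Pi_{jl}$ to $\check k'(\cdot-\theta')$, from right to left. We claim that on reaching the index $m$, the vector equals $e_{ml}f$ up to $O(e^{-cd})$ in $L^2$, where a fixed multiple of $f$ is as in Lemma~\ref{lem:osc}. All factors are contractions, so errors add up.

\emph{The range $|\theta'|\le\frac13\log L$.} By separation, every pair has $\nu\ge cLe^{-3|\theta'|}\ge ce^{3d}$. By Lemma~\ref{lem:osc}, each $b^{\pm1}$ multiplies $f$ by a sign function with at most one jump. The final factor $k$ then gives $O(e^{-cd})$.

\emph{The range $\theta'<-\frac13\log L$.} Here $f$ stays a translate of the kernel of an element of $\cA$. If $m$ is in the cluster of $l$, we use $|e_{ml}(\theta)-1|\le C\min(1,\rho_{ml}^-e^\theta)$. It gives $e_{ml}f=f+O(e^{-cd})$, so $f$ is replaced by $b^{\eps_m}f$.

If $m$ is not in this cluster, then $\nu\ge c|\zeta^-_{ml}|e^{\theta'}\ge ce^d$, and Lemma~\ref{lem:osc} applies. Its sign may be replaced by the constant $\kappa_m=\sgn\Re(t_{ml}-x_{ml})$. Indeed, if $\Im t_{ml}\ge|\zeta^-_{ml}|/2$, then $e_{ml}f$ is itself $O(e^{-cd})$. Otherwise, a zero $\theta_*$ of~\eqref{eq:phase} satisfies
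\[
 e^{2\theta_*}\ge c|\zeta_{ml}^-|/L\ge c|\zeta^-_{ml}|e^{3\theta'},
\]
so that $\theta_*-\theta'\ge d/2-C$. At the last step, $k(e_{jl}f)$ is either $kf+O(e^{-cd})$ or $O(e^{-cd})$, according to whether $j$ is in the cluster of $l$.

The proof for $\Pi_{lj}$ is the same, with $e_{jm}$ in place of $e_{ml}$. Suppose $j,l\in Q$ and $m\notin Q$ lies between them. Then $\Im t_{jm}\le\Im t_{jl}\le\rho_{jl}^-\ll|\zeta^-_{jm}|$. So the real numbers $\Re(t_{jm}-x_{jm})$ and $\Re(t_{ml}-x_{ml})$ are much larger than their sum, and have opposite signs. This shows that $\kappa_m$ depends only on $Q$ and $m$, and that it is reversed in $\Pi_{lj}$.

For the limits, translate by $\theta_i$ and repeat the induction. The multipliers of pairs with bounded $\rho^-e^{\theta_i}$ converge strongly to their germs. For the other pairs $\nu\to\infty$, so the estimates above tend to zero on each fixed $f\in L^2$, by density.
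\end{proof}

\subsection{Convergence of the determinant}

\begin{prop}\label{prop:conv}
Along a subsequence as above, $\mathcal NF(X)^2$ converges. The limit depends only on the clusters, the signs $\kappa_m$, the germs and, in the half-plane, the limit of $X/L$.
\end{prop}

\begin{proof}
\emph{The plane.} By Lemma~\ref{lem:words}, $T-1$ is regular, and the symbol of $T$ on $I_i$ is block diagonal with respect to the clusters. In the block of $Q$, an index $m\notin Q$ between $j$ and $l$ contributes $-\kappa_m$ to both $T_{jl}$ and $T_{lj}$; for $T_{jl}$ the minus sign comes from $(-1)^{l-j}$. So this block is conjugate to $T^Q$ by a diagonal matrix of signs.

By~\eqref{eq:symbol} and~\eqref{eq:balance}, an even cluster has determinant $1$. An odd cluster has determinant $ab^{\pm1}$, whose zero is simple, so its kernel at $0$ has dimension one. Moreover $\det T^\circ(\omega)=1$, and the symbol of $T$ on the unbounded intervals is $T^\circ$. Now apply Lemma~\ref{lem:glue} and~\eqref{eq:eighth} to $T(T^\circ)^{-1}$.

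\emph{The half-plane.} Each $Y_{jl}$ is a constant times $k\Pi\tanh\frac\theta2\,\J\,\Pi'k'$. Here $k,k'\in\cA$, and $\Pi,\Pi'$ are products of factors $b^{\pm1}$ and $e_{m,m+1}$. Except for $Y_{00}$, every entry contains the factor $e_{01}=E_1^{-1}$, and $|e_{01}|\le\exp(-cLe^{-|\theta|})$.

As in Lemma~\ref{lem:words}, the kernels of $Y\J$ decay exponentially off the diagonal. For $|\theta|>\log L$, every $e$ equals $1+O(Le^{-|\theta|})$. Hence $Y\J$ is regular. Apart from $Y_{00}\J$, its symbols vanish on the bounded intervals, and its limits vanish except at $\pm\log L$, where they depend only on $\lim X/L$. The same holds for $Y^\circ\J$ with no exception. On the unbounded intervals, $Y\J$ and $Y^\circ\J$ have the same symbols.

Fold the line by $f\mapsto(f(\theta),f(-\theta))_{\theta<0}$, and extend kernels by zero to $\theta>0$. Since $0$ is a junction, $K'+K''\J$ becomes regular whenever $K'$ and $K''$ are. By~\eqref{eq:inverse}, $(T+Y)(T^\circ+Y^\circ)^{-1}-1$ is then regular, with zero symbols on the unbounded intervals. On a bounded interval, the symbol of $T+Y$ is the direct sum of the cluster blocks from both half-lines, those from the right being evaluated at $-\omega$.

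The only exception concerns the two copies of the index $0$. They are coupled by $(T+Y)_{00}=b^{-\eps_0}(a+ir\tanh\frac\theta2\,\J r)$, whose folded symbol is
\[
 \diag\big(b(\omega),b(-\omega)\big)^{-\eps_0}\begin{pmatrix}a&-is\\ is&-a\end{pmatrix}.
\]
It has determinant $1$, because $b(\omega)b(-\omega)=-1$. So Lemma~\ref{lem:glue} applies again.
\end{proof}

\section{Derivation of the main theorems}\label{sec:proofs}

\subsection{Away from the light cones}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(iii) For bounded $L$ the estimate follows from continuity and translation invariance. If it failed along a sequence with $L\to\infty$, we would contradict Proposition~\ref{prop:conv} and~\eqref{eq:weight}.

(i) Take the junctions $0$, $\pm\frac13\log\delta$ and $\pm\log\delta$. On the bounded intervals all clusters are singletons, so $\mathcal N=\delta^{-n/4}$, and the germs depend only on $X$. Hence $\delta^{-n/4}F(X_\delta)^2$ has a limit depending only on $X$, for every approximating sequence. This forces the convergence to be locally uniform and the limit to be continuous.

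We first check that the limit is $W^2$ at imaginary times. In the half-plane this is Theorem~\ref{thm:LM}. In the plane, let $X_\delta'$ be $X_\delta$ with all times shifted by $i\ell/\delta$. As $\ell\to\infty$, the shifted $W_\HH^2$ tends to $W_\C^2$. So if $\ell=\ell_\delta$ tends to infinity slowly enough, Theorem~\ref{thm:LM} gives $\delta^{-n/4}F_\HH(X'_\delta)^2\to W_\C(X)^2$.

Add the junctions $\pm\log(\ell/\delta)$. The operators $T,T^\circ$ are the same for $X_\delta$ and $X'_\delta$, and
\[
 (T+Y)(T^\circ+Y^\circ)^{-1}-T(T^\circ)^{-1}
 =\big[Y-Y^\circ-(T-T^\circ)(T^\circ)^{-1}Y^\circ\big](T^\circ+Y^\circ)^{-1}.
\]
As in Proposition~\ref{prop:conv}, $Y$ and $Y^\circ$ have nonzero data only at the new junctions and beyond. There their data coincide, while those of $T-T^\circ$ vanish. So the right-hand side has zero data. By Lemma~\ref{lem:glue}, $\delta^{-n/4}F_\C(X_\delta)^2\to W_\C(X)^2$. Since $F\ge0$ at imaginary times, (i) holds there.

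Next fix the $x_j$, and consider the tube where the inequalities on $\Im t_j$ are strict. The functions $t\mapsto\delta^{-n/8}F(\lfloor x/\delta\rfloor,t/\delta)$ are holomorphic and locally bounded on it. They converge at imaginary times, which form a set of uniqueness. By Vitali's theorem they converge on the tube, to the analytic continuation $W$. By continuity, the limit of the squares is $W^2$ at every $X$ allowed in (i).

It remains to fix the sign when $W(X)^2\ne0$. Move into the tube along $t_j+ij\lambda$, $0\le\lambda\le\lambda_0$, with $\lambda_0$ so small that $W^2$ does not vanish. The squares converge uniformly on this segment, and $F$ is continuous. Hence the sign is the same at both ends.

(ii) Suppose that the claim fails along a sequence $X$, and extract as in Section~\ref{sec:colour}. By (i), applied to each term separately, we can choose integers $\lambda$ so large that
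\[
 \lambda^{n/4}F(\lambda X)^2=W(X)^2+o(w(X)^2).
\]
The sequence $\lambda X$ is $\lambda L$-separated. Since all $\rho^\pm_{jl}\gg L^{1/3}$, we have $\hat t=0$ in every germ~\eqref{eq:germ}. So $\lambda X$ has the same clusters, signs and germs as $X$. Its normalizing factor is $\lambda^{n/4}\mathcal N$, because only the region of singletons has grown, by $2\log\lambda$. Proposition~\ref{prop:conv} gives $\mathcal N\big(F(X)^2-\lambda^{n/4}F(\lambda X)^2\big)\to0$. In view of~\eqref{eq:weight}, this is a contradiction.
\end{proof}

\subsection{On the light cones}

\begin{proof}[Proof of Theorem~\ref{thm:cone}]
Use the junctions $0$, $\pm\frac13\log\delta$ and $\pm\log\delta$ again. On the two central intervals, of total length $\frac23|\log\delta|$, the clusters are singletons. On the two other bounded intervals, each of length $\frac23|\log\delta|$, they are the rays. Thus $\mathcal N=\delta^{-(n+o)/12}=\delta^{-2\Delta}$.

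The signs and germs are determined by $X$ and $\xi$. So Proposition~\ref{prop:conv} gives convergence along every sequence satisfying~\eqref{eq:offsets}, which also implies continuity in $\xi$.

For the offsets $\lambda\xi$ with $\lambda$ large, $\delta^{-2\Delta}w^2\asymp\lambda^{-(2n-o)/8}$ as $\delta\to0$. The function $\Lambda_0(X,\cdot)$ is homogeneous of degree $-(2n-o)/8$. The last claim therefore follows from Theorem~\ref{thm:main}(ii).
\end{proof}

The proof of Theorem~\ref{thm:pairs} rests on the following factorization.

\begin{lem}\label{lem:pair}
Suppose that a cluster $\{j,l\}$ splits into singletons at a junction, with germ $e$. Then the limit in Proposition~\ref{prop:conv} is $\vartheta(e)$ times a quantity independent of $e$. The function $\vartheta$ depends only on the half-line containing the junction.
\end{lem}

Here the germ can be changed to $e'$, keeping the other data, by adding to $T$ translates of kernels $k(e'-e)k'$. These are bounded by $Ce^{-c|\theta|-c|\theta'|}$, by Lemma~\ref{lem:words}.

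\begin{proof}
We treat the negative half-line, the other being its mirror image. Let $\eps=\eps_j=-\eps_l$. By~\eqref{eq:T} and Lemma~\ref{lem:words}, the limit of $T$ at the junction has the block
\[
 \diag(1,b^\eps)\begin{pmatrix}a&\pm irer\\ \pm irer&a\end{pmatrix}\diag(b^{-\eps},1).
\]
Put $\cS_e=(a+irer)b^{-1}$, whose transpose is $\cS_e^T=b(a-irer)$. Diagonalizing the middle factor by a constant orthogonal matrix $\mathsf O$, we write the block as $\mathsf B_1\diag(\cS_e,\cS_e^T)\mathsf B_2$, where
\[
 \mathsf B_1=\diag(1,b^\eps)\mathsf O\diag(1,b^{-1}),\qquad \mathsf B_2=\diag(b,1)\mathsf O^T\diag(b^{-\eps},1).
\]
We have $\mathsf B_2\mathsf B_1\in1+\cA$. Multiply $T+Y$ and $T^\circ+Y^\circ$ by $\mathsf B_1^{-1}$ on the left and $\mathsf B_2^{-1}$ on the right, in the components $j,l$. This preserves regularity and the determinant, so we may assume that the block is $\diag(\cS_e,\cS_e^T)$.

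The symbol of $\cS_e$ is $1$ on the left and $a/b=e^hv_-$ on the right. With $\chi=\mathbf 1_{\theta>0}$, put $V=1+\chi(v_--1)\chi$ and $G=\exp(\chi h\chi)$. The kernel of $\cS_e-VG$ is $O(e^{-c|\theta|-c|\theta'|})$. By~\eqref{eq:volterra}, the kernel of $V^{-1}-1$ is bounded and supported in $0<\theta<\theta'$. Therefore $Z_e=G^{-1}V^{-1}(\cS_e-VG)$ satisfies a bound of the same form, and
\[
 \diag(\cS_e,\cS_e^T)=\diag(1,1+Z_e^T)\,\diag\big(VG,(VG)^T\big)\,\diag(1+Z_e,1).
\]
Translate the two outer factors to the junction. Our sequence then has the same data as the product of these two factors with a sequence whose data do not involve $e$. By Lemma~\ref{lem:glue}, we may take $\vartheta(e)=\det(1+Z_e)^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pairs}]
Compare $X_\delta$ with $\lambda X_\delta$, where the integers $\lambda=\lambda_\delta$ grow very fast. By Theorem~\ref{thm:main}(i), the normalized limit for $\lambda X_\delta$ is $\Lambda_0(X,\xi)$. Add two junctions in the central region of $X_\delta$, so that both sequences have equally many.

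The two sequences then have the same data, with one exception. The germ $e_Q$ with which a ray $Q=\{j,l\}$ splits is replaced by the germ $e_Q'$ having the same $\hat\zeta$ and $\hat t=0$. Changing the germs one at a time, Lemma~\ref{lem:pair} gives
\[
 \Lambda\prod_Q\vartheta(e'_Q)=\Lambda_0\prod_Q\vartheta(e_Q).
\]
Apply the same argument to the two points of $Q$ alone, in the plane. There $\Lambda_0\ne0$, so $\vartheta(e_Q')\neq0$ and $\Theta_{jl}=\vartheta(e_Q)/\vartheta(e'_Q)$. This proves the product formula.

To see that $\Theta_{jl}\ne0$, take $n=2$ and write $e=e_{12}$. The block computation in Lemma~\ref{lem:pair} is then exact on the lattice, and gives
\[
 \pm F_2=\det\big((a+irer)b^{-1}\big)=\det\Big(1+(e-1)\frac i{\sinh\pi\omega+i}\Big).
\]
The last multiplier is holomorphic for $0\le\Im\omega\le\frac12$. Shifting $\omega$ by $i/2$ turns it into $s/(1+s)$. This multiplies the kernel by $e^{(\theta-\theta')/2}$, which leaves the Fredholm series unchanged. Hence
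\[
 \pm F_2=\det\big((1+rer)(1+s)^{-1}\big).
\]
The symbols are now $1$ and $(1+s)^{-1}$. They have no zeros, and $\frac1{2\pi}\int\log(1+s)\,d\omega=\frac18$. Each limit operator $1+r\hat er$ is injective, because $|\hat e|\le1$ and $\|rf\|_2<\|f\|_2$ for $f\ne0$. The last part of Lemma~\ref{lem:glue} gives $|F_2|\asymp w$, so $\Theta_{jl}\neq0$.

Finally, take two points on a ray, and let $u$ be the difference of their offsets, with $\Im u\ge0$. By Theorem~\ref{thm:cone} and Vitali's theorem, $\Lambda$ is holomorphic for $\Im u>0$ and continuous up to the real axis, including at $u=0$. On the other hand, $\Lambda_0$ is a nonzero multiple of $(-iu)^{-1/4}$. If the two agreed on a real interval they would agree identically, which fails at $0$. So they differ at arbitrarily large real $u$, and the scale $L^{1/3}$ is optimal.
\end{proof}

\begin{thebibliography}{KKMST}\small
\bibitem[Bas]{Bas} E. Basor. A localization theorem for Toeplitz determinants. \emph{Indiana Univ. Math. J.} 28 (1979), 975--983.
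\bibitem[Bax]{Bax} R. J. Baxter. \emph{Exactly Solved Models in Statistical Mechanics}. Academic Press, 1982.
\bibitem[BS]{BS} A. B\"ottcher and B. Silbermann. \emph{Analysis of Toeplitz Operators}. Second edition, Springer, 2006.
\bibitem[CHI]{CHI} D. Chelkak, C. Hongler and K. Izyurov. Conformal invariance of spin correlations in the planar Ising model. \emph{Ann. of Math.} 181 (2015), 1087--1138.
\bibitem[CIM]{CIM} D. Chelkak, K. Izyurov and R. Mahfouf. Universality of spin correlations in the Ising model on isoradial graphs. arXiv:2104.12858.
\bibitem[DCLM]{DCLM} H. Duminil-Copin, J.-H. Li and I. Manolescu. Universality for the random-cluster model on isoradial graphs. \emph{Electron. J. Probab.} 23 (2018).
\bibitem[KKMST]{KKMST} N. Kitanine, K. K. Kozlowski, J. M. Maillet, N. A. Slavnov and V. Terras. Form factor approach to dynamical correlation functions in critical models. arXiv:1206.2630.
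\bibitem[KKMT]{KKMT} N. Kitanine, K. K. Kozlowski, J. M. Maillet and V. Terras. Long-distance asymptotic behaviour of multi-point correlation functions in massless quantum models. arXiv:1312.5089.
\bibitem[LM]{LM} J.-H. Li and R. Mahfouf. Conformal invariance in the quantum Ising model. arXiv:2112.04811.
\bibitem[LSM]{LSM} E. Lieb, T. Schultz and D. Mattis. Two soluble models of an antiferromagnetic chain. \emph{Ann. Physics} 16 (1961), 407--466.
\bibitem[Mah]{Mah} R. Mahfouf. Universality of Ising spin correlations on critical doubly-periodic graphs. arXiv:2510.25019.
\bibitem[MPS1]{MPS1} B. M. McCoy, J. H. H. Perk and R. E. Shrock. Time-dependent correlation functions of the transverse Ising chain at the critical magnetic field. \emph{Nuclear Phys. B} 220 (1983), 35--47.
\bibitem[MPS2]{MPS2} B. M. McCoy, J. H. H. Perk and R. E. Shrock. Correlation functions of the transverse Ising chain at the critical field for large temporal and spatial separations. \emph{Nuclear Phys. B} 220 (1983), 269--282.
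\bibitem[OS]{OS} T. J. Osborne and A. Stottmeister. Conformal field theory from lattice fermions. arXiv:2107.13834.
\bibitem[PA]{PA} J. H. H. Perk and H. Au-Yang. New results for the correlation functions of the Ising model and the transverse Ising chain. arXiv:0901.1931.
\bibitem[Pal]{Pal} J. Palmer. \emph{Planar Ising Correlations}. Birkh\"auser, 2007.
\end{thebibliography}

\end{document}
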